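\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newcommand{\cs}{\mathcal{C}_{2,n}}
\newcommand{\js}{\mathcal{C}^{(k)}_{2,n}}
\newcommand{\jsthree}{\mathcal{C}^{(k)}_{2,3}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\codim}{codim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Reducibility of Jet Schemes of Commuting Pairs]{A Short Proof that Jet Schemes of Commuting Matrix Pairs are Reducible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sethuraman and \v{S}ivic proved that, for each $k\ge 1$, the $k$-th jet
scheme of the scheme of commuting pairs of $n\times n$ matrices is
reducible once $n$ reaches a bound $N(k)$. We give a short proof in which
the bound does not depend on $k$. We also give a short proof of their
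theorem that these jet schemes are irreducible when $n=3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an algebraically closed field of any characteristic, and let
$\cs$ be the subscheme of $M_n(F)\times M_n(F)$ defined by the entries of
$XY-YX$. By the work of Motzkin and Taussky \cite{MT} and of Gerstenhaber
\cite{Ge}, it is irreducible and has dimension $n^2+n$. Fix $k\ge 1$ and put
$R=F[t]/(t^{k+1})$. The closed points of the $k$-th jet scheme $\js$ form
the algebraic set
\[
\V=\{(A,B)\in M_n(R)\times M_n(R) : AB=BA\}\subset F^{2(k+1)n^2},
\]
and $\js$ is irreducible exactly when $\V$ is. We write $A_0$ for the
constant term of $A\in M_n(R)$. Dimensions are taken over $F$ unless we say
otherwise.

Irreducibility of jet schemes reflects the singularities of the base: in
characteristic zero it characterizes rational singularities among local
complete intersection varieties \cite{Mu}. For $\cs$ it also bears on the
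question of whether three commuting matrices can generate an algebra of
dimension larger than their size (see \cite{LLSZ} for recent progress),
because a point of $\V$ gives three commuting operators $A$, $B$, $t$ on
$R^n$.

The main theorem of Sethuraman and \v{S}ivic \cite[Theorem 3.1]{SS} states
that for every $k\ge1$ there is an $N(k)$ such that $\js$ is reducible for
all $n\ge N(k)$. Their bound is $29$ for $k=1$ and grows linearly with $k$.
They also proved irreducibility for $n=3$, the case $n=2$ having been
settled in \cite{NS}. These jet schemes were studied further by Llopis
Vidal \cite{LV}, in connection with the log canonical threshold.

Our purpose is to give a simpler proof of the main theorem. It occupies
Sections \ref{sec:open} and \ref{sec:red}, uses only basic dimension
theory, and gives $N(k)=49$ for all $k$. Two remarks lower this to $29$.
(We have not compared these constants with the results of \cite{LV}, and
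claim no priority for them.) The last two sections are independent of that
proof: Section \ref{sec:three} treats $n=3$, and Section \ref{sec:one}
relates the case $k=1$ to commuting triples.

As in \cite{SS}, we exhibit a family of jets that is too large. The block
shape of its constant terms goes back to Guralnick's count for commuting
triples \cite{Gu}, refined in \cite{HO}. When the parameter $r$ below is $1$,
the family is essentially that of \cite{SS}, and the extra vanishing in the
lower left corner is their idea. The simplification comes from not putting
$A_0$ in Jordan form. Both matrices then range over one linear space $L$,
and a single inclusion $LL\subset M$ accounts for all the commutation
equations. An injective parametrization replaces the computation of
centralizers and fibers, and one choice of block sizes serves for every
$k$. Finally, neither the structure theory of \cite[\S2.1]{SS} nor the
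smoothness argument of \cite[\S2.2]{SS} is needed, since an upper bound for
the dimension of one open set is enough.

\section{An Open Set of Small Dimension}\label{sec:open}

In this section we bound the dimension that $\V$ would have if it were
irreducible. Here and in the next section we use two standard facts.
\begin{itemize}
\item[(D1)] If there is an injective morphism $X\to Y$ of locally closed
algebraic sets, then $\dim X\le\dim Y$.
\item[(D2)] Every nonempty open subset of the zero set of $m$ polynomials
on $F^d$ has dimension at least $d-m$ (Krull).
\end{itemize}
The bound comes from the classical cyclic vector argument.

\begin{Lemma}\label{lem:upper}
If $\V$ is irreducible, then $\dim\V\le (k+1)(n^2+n)$.
\end{Lemma}

\begin{proof}
Let $v=(1,0,\dots,0)^T$, and let $U\subset\V$ be the open set on which
$v,Av,\dots,A^{n-1}v$ is a basis of $R^n$. It contains $(A,0)$ for any
companion matrix $A$, so it is dense and $\dim\V=\dim U$. Since
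$B(A^iv)=A^i(Bv)$, the map $U\to M_n(R)\times R^n$,
$(A,B)\mapsto(A,Bv)$, is injective. Now apply (D1).
\end{proof}

\section{Reducibility of $\js$ for $n\ge 49$}\label{sec:red}

We now construct a family of commuting pairs that violates this bound.

\begin{Theorem}\label{thm:main}
The scheme $\js$ is reducible for all $k\ge1$ and all $n\ge49$.
\end{Theorem}

\begin{proof}
Put $a=\lceil n/4\rceil$ and $b=n-2a$, so that $b\ge a$. Put
$r=\lfloor (k+1)/2\rfloor$ and $s=t^r$, and note that $2r\le k+1\le 3r$.
Divide rows and columns into blocks of sizes $a,b,a$. Let $L$ and $M$ be the
subspaces of $M_n(R)$ whose blocks have entries in the ideals shown:
\[
L=\begin{pmatrix} sR&R&R\\ sR&sR&R\\ s^2R&sR&sR\end{pmatrix},
\qquad
M=\begin{pmatrix} sR&sR&R\\ s^2R&sR&sR\\ s^2R&s^2R&sR\end{pmatrix}.
\]
Block multiplication gives $LL\subset M$. The ideals $sR$ and $s^2R$ have
codimensions $r$ and $2r$ in $R$, so
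\begin{align*}
\codim L&=r(4a^2+2ab+b^2)=r(n^2-2ab),\\
\codim M&=r(4a^2+6ab+b^2)=r(n^2+2ab).
\end{align*}

Let $W$ be the set of commuting pairs $(A,B)\in L\times L$ for which the
product of blocks $P=A_{12}A_{23}\in M_a(R)$ is invertible. This last
condition is open, and it can be met, with $B=0$, because $b\ge a$. The
commutator maps $L\times L$ into $M$, so its vanishing amounts to $\dim M$
equations. By (D2),
\begin{equation}\label{eq:W}
\dim W\ge 2\dim L-\dim M=(k+1)n^2+r(6ab-n^2).
\end{equation}

Next let $G$ be the affine space, of dimension $r(a^2+2ab)$, of all matrices
\[
g=\begin{pmatrix} I&0&0\\ X&I&0\\ Y&Z&I\end{pmatrix}
\]
whose entries have degree less than $r$ in $t$. We claim that the morphism
\[
G\times W\to\V,\qquad (g,A,B)\mapsto(gAg^{-1},\,gBg^{-1})
\]
is injective. Modulo $s$, the only nonzero block of $A^2$ is $P$, in the
upper right corner. Hence
\[
(gAg^{-1})^2\equiv
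\begin{pmatrix} *&-PZ&P\\ {*}&*&XP\\ {*}&*&YP\end{pmatrix} \pmod s .
\]
As $P$ is invertible, the image point determines $X,Y,Z$ modulo $s$. It
therefore determines $g$, and then $A$ and $B$. This proves the claim.

From (D1), (\ref{eq:W}) and $b=n-2a$ we obtain
\begin{equation}\label{eq:count}
\dim\V\ge\dim(G\times W)\ge (k+1)n^2+rq,
\end{equation}
where $q=a^2+8ab-n^2=a^2-(4a-n)^2$. Since $n\ge49$, we have $a\ge13$, and so
\[
q\ge a^2-9>12a\ge 3n .
\]
Thus $rq>3rn\ge(k+1)n$, and $\V$ is reducible by Lemma \ref{lem:upper}.
\end{proof}

The inclusion $LL\subset M$ has a simple explanation. Give $s^e$ in block
$(i,j)$ the weight $2e+j-i$, as in a Moy--Prasad filtration \cite{MP}.
Weights add under multiplication, and $L$ and $M$ are the parts of weight
at least $1$ and at least $2$.

The next two remarks are not needed for the theorem. Together they replace
$49$ by $29$, and so cover every pair $(k,n)$ for which reducibility is
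obtained in \cite{SS}.

\begin{Remark}
Let $k=1$ and $n\ge29$. As in \cite{SS}, we can gain three dimensions in
(\ref{eq:count}). Commutators lie in the trace zero hyperplane of $M$, which
saves one equation. We may also add $(\lambda I,\mu I)$ to the image point,
with $\lambda,\mu\in F$. The map stays injective, since $\lambda$ and $\mu$
are the only eigenvalues of the respective constant terms. Its image misses
the set $U$ of Lemma \ref{lem:upper}, because the first constant term is
annihilated by $(x-\lambda)^3$. With $j=4a-n\in\{0,1,2,3\}$ we get
\[
\dim(\V\setminus U)-2(n^2+n)\ \ge\ q+3-2n\ =\ a(a-8)+(3-j)(1+j)\ \ge\ 0 .
\]
If $\V$ were irreducible, the left side would be negative by Lemma
\ref{lem:upper}.
\end{Remark}

\begin{Remark}
Let $k\ge2$ and $n\ge21$. Then two blocks suffice, of sizes
$a=\lfloor n/2\rfloor$ and $b=n-a$. Take $r=\lfloor(k+1)/3\rfloor$,
$s=t^r$, and
\[
L=\begin{pmatrix} sR&R\\ s^2R&sR\end{pmatrix},\qquad M=sL,\qquad
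g=\begin{pmatrix} I&0\\ X&I\end{pmatrix}\quad(\deg X<r).
\]
Again $LL\subset M$, and the codimensions are now $rn^2$ and $2rn^2$. Define
$W$ by the open condition that $A_{12}$ have a right inverse. Modulo $s$,
the last block column of $gAg^{-1}$ consists of $A_{12}$ and $XA_{12}$, so it
determines $g$. The same count gives $\dim\V\ge(k+1)n^2+rab$. Since
$ab\ge(n^2-1)/4>5n$ and $5r\ge k+1$, Lemma \ref{lem:upper} shows that $\V$
is reducible.
\end{Remark}

\section{Irreducibility of $\jsthree$}\label{sec:three}

We now reprove the second theorem of \cite{SS}, without normal forms and
without reducing to $n=2$. We use the familiar device of moving one matrix
along a line in the centralizer of the other (compare \cite{Gu} and
\cite[\S4]{SS}). We begin with two lemmas valid for every $n$; the second
is well known.

\begin{Lemma}\label{lem:cent}
For any $A\in M_n(R)$, the constant terms of the matrices that commute with
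$A$ form a subspace of $M_n(F)$ of dimension at least $n$.
\end{Lemma}

\begin{proof}
Lift $A$ to $M_n(F[t])$, and let $K$ be the centralizer of the lift in that
ring. The $F[t]$-module $K$ has rank at least $n$, because the centralizer
of any matrix in $M_n(F(t))$ has dimension at least $n$ over $F(t)$. The
quotient $M_n(F[t])/K$ is torsion free, so $K$ is a direct summand. Hence a
basis of $K$ stays linearly independent at $t=0$.
\end{proof}

\begin{Lemma}\label{lem:tangent}
The tangent space of $\cs$ at $(A_0,B_0)$ has dimension $n^2+d$, where $d$
is the dimension of the joint centralizer of $A_0$ and $B_0$.
\end{Lemma}

\begin{proof}
The tangent space is the kernel of $(X,Y)\mapsto[X,B_0]+[A_0,Y]$. A matrix
is orthogonal to the image under the trace form exactly when it commutes
with $A_0$ and $B_0$. So the map has rank $n^2-d$.
\end{proof}

\begin{Theorem}
The scheme $\jsthree$ is irreducible for all $k\ge1$.
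\end{Theorem}

\begin{proof}
Let $\mathcal{S}\subset\mathcal{C}_{2,3}$ be the nonempty open subscheme on
which $I,A_0,B_0$ are linearly independent, and let $\Omega\subset\V$ be the
set of jets lying over it. Like $\mathcal{C}_{2,3}$, the scheme $\mathcal{S}$
is irreducible of dimension $12$. By Schur's theorem \cite{Ja}, $M_n(F)$
contains at most $\lfloor n^2/4\rfloor+1$ linearly independent commuting
matrices. So on $\mathcal{S}$ the joint centralizer is spanned by
$I,A_0,B_0$, and $\mathcal{S}$ is smooth by Lemma \ref{lem:tangent}. The
$k$-jets of a smooth variety form a locally trivial bundle of affine spaces
over it \cite{Mu}. Hence $\Omega$ is irreducible, and it remains to show
that it is dense.

Let $(A,B)\in\V$, and suppose first that $B_0$ is not scalar. By Lemma
\ref{lem:cent}, some $A'$ commuting with $B$ has $A'_0$ outside the span of
$I$ and $B_0$. Then $(A+\lambda A',B)\in\Omega$ for all but at most one
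$\lambda\in F$, so $(A,B)\in\overline{\Omega}$. If $B_0$ is scalar, the same
lemma gives a $B'$ commuting with $A$ such that $B'_0$ is not scalar. By the
first case, $(A,B+\lambda B')\in\overline{\Omega}$ for all $\lambda\ne0$,
and hence also for $\lambda=0$.
\end{proof}

\section{A Dimension Formula when $k=1$}\label{sec:one}

Lemma \ref{lem:tangent} also explains why a block shape designed for
commuting triples works for jets. Let $\mathcal{C}_{3,n}$ be the variety of
commuting triples in $M_n(F)$. The following is a geometric counterpart of a
count of similarity classes due to Jambor and Plesken \cite{JP}; see
\cite[\S1.2]{PSS}.

\begin{Proposition}
We have $\dim\mathcal{C}^{(1)}_{2,n}=n^2+\dim\mathcal{C}_{3,n}$.
\end{Proposition}

\begin{proof}
Stratify $\cs$ by the dimension $d$ of the joint centralizer. Over each
stratum, the fibers of $\mathcal{C}_{3,n}\to\cs$ have dimension $d$. The
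fibers of $\mathcal{C}^{(1)}_{2,n}\to\cs$ are the tangent spaces, which have
dimension $n^2+d$.
\end{proof}

Thus any proof that $\dim\mathcal{C}^{(1)}_{2,n}>2(n^2+n)$ is also a proof
that $\dim\mathcal{C}_{3,n}>n^2+2n$, and conversely. The latter inequality
is the one behind Guralnick's theorem \cite{Gu} that $\mathcal{C}_{3,n}$ is
reducible for large $n$.

\begin{thebibliography}{99}

\bibitem{Ge} M. Gerstenhaber, \emph{On dominance and varieties of commuting
matrices}, Ann. of Math. \textbf{73} (1961), 324--348.

\bibitem{Gu} R. M. Guralnick, \emph{A note on commuting pairs of matrices},
Linear and Multilinear Algebra \textbf{31} (1992), 71--75.

\bibitem{HO} J. Holbrook and M. Omladi\v{c}, \emph{Approximating commuting
operators}, Linear Algebra Appl. \textbf{327} (2001), 131--149.

\bibitem{Ja} N. Jacobson, \emph{Schur's theorems on commutative matrices},
Bull. Amer. Math. Soc. \textbf{50} (1944), 431--436.

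\bibitem{JP} S. Jambor and W. Plesken, \emph{Normal forms for matrices over
uniserial rings of length two}, J. Algebra \textbf{358} (2012), 250--256.

\bibitem{LLSZ} J. Li, C. Luo, X. Song and Y. Zeng, \emph{Linear bounds and
sharp exponential growth for commuting matrix algebra}, arXiv:2611.08135.

\bibitem{LV} B. Llopis Vidal, article on the scheme of pairs of commuting
matrices, Reports@SCM,
\url{https://revistes.iec.cat/index.php/reports/article/download/148367/146075/173768}.

\bibitem{MT} T. S. Motzkin and O. Taussky, \emph{Pairs of matrices with
property L. II}, Trans. Amer. Math. Soc. \textbf{80} (1955), 387--401.

\bibitem{MP} A. Moy and G. Prasad, \emph{Unrefined minimal $K$-types for
$p$-adic groups}, Invent. Math. \textbf{116} (1994), 393--408.

\bibitem{Mu} M. Musta\c{t}\u{a}, \emph{Jet schemes of locally complete
intersection canonical singularities}, Invent. Math. \textbf{145} (2001),
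397--424.

\bibitem{NS} M. G. Neubauer and B. A. Sethuraman, \emph{Commuting pairs in
the centralizers of $2$-regular matrices}, J. Algebra \textbf{214} (1999),
174--181.

\bibitem{PSS} A. Prasad, P. Singla and S. Spallone, \emph{Similarity of
matrices over local rings of length two}, arXiv:1212.6157.

\bibitem{SS} B. A. Sethuraman and K. \v{S}ivic, \emph{Jet schemes of the
commuting matrix pairs scheme}, Proc. Amer. Math. Soc. \textbf{137} (2009),
3953--3967; arXiv:0902.3467.

\end{thebibliography}

\end{document}
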